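\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={5.8in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The slower type survives first passage percolation with conversion exactly on graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the competition model of Finn and Stauffer, type 1 grows from one site at rate $1$, each of its sites converts to type 2 at rate $\rho$, and type 2 invades all other sites at rate $\lambda$. They found that type 1 can survive with $\lambda>1$ on regular trees, but not on $\mathbb{Z}^d$. We identify the property of the graph that decides between these two behaviours. On a quasi-transitive graph, type 1 survives with positive probability for some $\lambda\geq1$ and $\rho>0$ if and only if the graph has exponential volume growth. Neither hyperbolicity nor non-amenability is needed. The same argument shows that, on every such graph, the slower type can survive in first passage percolation in a hostile environment.
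\end{abstract}

\section{Introduction}

Let $G$ be an infinite connected graph of bounded degree with a root $o$. Finn and Stauffer \cite{FS} introduced the following process on $G$. Initially $o$ has type 1 and the remaining sites are vacant. Each type 1 site occupies each vacant neighbour at rate $1$, and converts to type 2 at rate $\rho>0$. Each type 2 site takes over each neighbour, vacant or of type 1, at rate $\lambda>0$. Type 1 \emph{survives} if it is present at all times, and \emph{dies out} otherwise. One may think of type 1 as an infection, and of type 2 as a warning that is issued by the infected and protects whoever hears it.

The aim of \cite{FS} is to understand how survival depends on the graph. On a regular tree of degree at least three, type 1 can survive when $\lambda$ is slightly larger than $1$ and $\rho$ is small. On $\mathbb{Z}^d$, it dies out even when $\lambda$ is slightly smaller than $1$. Trees and lattices differ in many ways: in their cycles, curvature, isoperimetry and volume growth. Which of these differences lets an infection escape a faster warning? We answer this for all quasi-transitive graphs, that is, graphs whose automorphism group has finitely many orbits on the sites.

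Two features make general graphs hard. The first is that type 1 can be its own enemy. It may leave a promising path, overtake it along another one, and convert there. This makes the model non-monotone, and it cannot happen on a tree, where paths that separate never meet again. The second is that a general graph has no shape theorem, and we have no description of its fast paths.

\subsection{Our results}

Write $d(\cdot,\cdot)$ for the graph distance and $B(x,r)$ for its balls. The \emph{growth rate} of $G$ is
\[
g=\limsup_{r\to\infty}\frac1r\log|B(o,r)|,
\]
and $G$ has \emph{exponential growth} if $g>0$. Our main result says that exponential growth alone allows the slower type to survive.

\begin{theorem}\label{thm:survival}
Let $G$ be quasi-transitive, with maximum degree $D$ and growth rate $g>0$. Put
\[
\lambda_0=\exp\Big(\frac{g}{eD}\Big)>1.
\]
For every $\lambda_1<\lambda_0$ there is $\rho_0>0$ such that type 1 survives with positive probability whenever $\lambda\leq\lambda_1$ and $\rho\leq\rho_0$.
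\end{theorem}

This covers hyperbolic tilings, products such as a tree times $\mathbb{Z}^d$, and amenable graphs such as the Cayley graphs of the lamplighter group. The converse needs no symmetry.

\begin{theorem}\label{thm:extinction}
For all $D\geq2$ and $\rho>0$ there are $\lambda'<1$ and $g_0>0$ with the following property. If $G$ has maximum degree at most $D$ and growth rate less than $g_0$, then type 1 dies out almost surely for every $\lambda\geq\lambda'$.
\end{theorem}

In particular, the behaviour found on $\mathbb{Z}^d$ persists on all graphs of subexponential growth, including Cayley graphs of groups of intermediate growth. The two theorems together give the classification.

\begin{corollary}\label{cor}
For a quasi-transitive graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has exponential growth.
\item Type 1 survives with positive probability for some $\lambda>1$ and $\rho>0$.
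\item Type 1 survives with positive probability for $\lambda=1$ and some $\rho>0$.
\end{enumerate}
Hence, among quasi-transitive graphs, the last two properties are invariant under quasi-isometries.
\end{corollary}

Our method also applies to \emph{first passage percolation in a hostile environment} (FPPHE), the model of Sidoravicius and Stauffer \cite{SS}. There, each site other than $o$ independently holds a dormant seed with probability $\mu$. Type 1 starts from $o$. Types 1 and 2 enter vacant sites at rates $1$ and $\lambda$, and occupied sites never change type. A site that holds a seed becomes type 2 when it is first entered, whichever type enters it.

\begin{theorem}\label{thm:fpphe}
Let $G$ and $\lambda_0$ be as in Theorem~\ref{thm:survival}. For every $\lambda_1<\lambda_0$ there is $\mu_0>0$ such that, in FPPHE with $\lambda\leq\lambda_1$ and $\mu\leq\mu_0$, type 1 occupies infinitely many sites with positive probability.
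\end{theorem}

\begin{remark}
We do not claim that $\lambda_0$ is optimal. We also do not prove monotonicity in $\lambda$ or $\rho$, and we say nothing about $\lambda<\lambda'$ on graphs of subexponential growth, which is the subject of \cite[Conjecture 1.4]{FS}.
\end{remark}

\subsection{Related work}

The closest results are Theorems 1.1 and 1.3 of \cite{FS}, which our first two theorems contain. To our knowledge, survival with $\lambda\geq1$ in the conversion model was previously known only on trees.

If type 2 starts from one site and there is no conversion, we get the escape model. Kordzakhia \cite{Kor} computed its critical value on regular trees, and Bordenave \cite{Bor} treated Galton--Watson trees. In chase-escape, type 2 is moreover barred from vacant sites; see \cite{DJT}, and \cite{Bai} for a version with conversion. For two types that only block each other, H\"aggstr\"om and Pemantle \cite{HP} conjectured that unequal rates rule out coexistence on the lattice. Amir, Elboim and Kozma \cite{AEK} recently proved this in the plane.

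For FPPHE on $\mathbb{Z}^d$, $d\geq2$, survival of type 1 for $\lambda<1$ and small $\mu$ was proved in \cite{SS}. Candellero and Stauffer \cite{CS} proved coexistence, for every $\lambda$ and small $\mu$, on transitive graphs that are hyperbolic and non-amenable. Theorem~\ref{thm:fpphe} removes both geometric assumptions. In exchange it bounds $\lambda$ and concerns type 1 only.

Several of our tools are classical. We weight sites by a Poincar\'e series near its critical exponent, as Patterson \cite{Pat} did for Fuchsian groups. Lyons \cite{Ly95} showed that a Cayley graph contains a geodesic tree whose branching number is its exponential growth factor. The second moment method over paths with small overlaps is that of \cite{Ly90,BPP}. The proof of Theorem~\ref{thm:extinction} adapts the local resampling idea of van den Berg and Kesten \cite{BK93}, and uses a martingale in the spirit of \cite{Kes,Ald}. The main new ingredients are a splicing inequality, which bounds shortcuts by volume alone, and a way of neutralising the shortcuts that remain.

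\subsection{Overview of paper}

Section~\ref{sec:prelim} constructs the models and proves two estimates for first passage percolation. Section~\ref{sec:survival} proves Theorems~\ref{thm:survival} and~\ref{thm:fpphe}. Section~\ref{sec:extinction} proves Theorem~\ref{thm:extinction}. The appendix states the two correlation inequalities that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Construction of the model}\label{sec:construction}

From now on edges are directed, with each edge of $G$ taken in both directions. Each edge carries a Poisson process of \emph{red arrows} of rate $1$ and one of \emph{blue arrows} of rate $\lambda$. Each site carries a Poisson process of \emph{marks} of rate $\rho$. All these processes are independent.
\begin{itemize}
\item A red arrow from a type 1 site to a vacant site gives the latter type 1.
\item A mark converts its site if that site has type 1.
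\item A blue arrow from a type 2 site gives its head type 2.
\end{itemize}
As the degrees are bounded, finitely many sites are occupied at any given time. So, up to a null event, type 1 survives if and only if infinitely many sites ever have type 1.

For a fixed $u>0$, \emph{step} $k$ is the time interval $((k-1)u,ku]$. An \emph{edge cell} is a pair formed by an edge and a step. A \emph{site cell} is a pair formed by a site and a step.

The same Poisson processes construct FPPHE. Let both types use their arrows to enter vacant sites. If a site $y\neq o$ is first entered during step $k$, declare that it holds a seed when the cell $(y,k)$ contains a mark. Only one cell is inspected at each site, and the marks are used for nothing else. This gives FPPHE with $\mu=1-e^{-\rho u}$.

\subsection{First passage percolation}

Let $(t_e)$ be independent exponential variables of rate $1$. Let $T(x,y)$ be the least total weight of a path from $x$ to $y$, and define $T(A,y)$ similarly for a set $A$.

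Suppose that arrows appear on all edges independently, with a common deterministic intensity of total mass $\tau$. The set of sites that can be reached from $x$ by following arrows in chronological order then has the law of $\{y:T(x,y)\leq\tau\}$. By counting paths, its expected size is at most $e^{D\tau}$.

For $w>0$, let $T^{(w)}$ be the passage time for the weights $\lceil t_e/w\rceil$. Throughout, $M=e^2D$.

\begin{lemma}\label{lem:round}
For all sites $x,y$ and all $\tau,w>0$,
\[
\P\big(T(x,y)\leq\tau\big)\leq\P\big(T^{(w)}(x,y)\leq\tau/w+M\tau\big)+e^{-M\tau}.
\]
\end{lemma}

\begin{proof}
A path with weight at most $\tau$ and at most $M\tau$ edges has rounded weight at most $\tau/w+M\tau$. Let $j=\lceil M\tau\rceil$. The probability that some self-avoiding path of $j$ edges from $x$ has weight at most $\tau$ is at most $(D\tau)^j/j!\leq(eD\tau/j)^j\leq e^{-j}$.
\end{proof}

\begin{lemma}\label{lem:laplace}
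Let $T=T(o,x)$. If $|\theta|\leq1/8$, then $\E e^{\theta T}\leq\exp\big((\theta+2\theta^2)\E T\big)$.
\end{lemma}

\begin{proof}
The sets $A_t=\{y:T(o,y)\leq t\}$ form a Markov chain in which each edge leaving $A_t$ adds its head at rate $1$. For finite $A$, put $\phi(A)=\E T(A,x)$. For an edge $e=(y,y')$ leaving $A$, put $\Delta_e=\phi(A)-\phi(A\cup\{y'\})$. Then $0\leq\Delta_e\leq\E t_e=1$. If $x\notin A$, conditioning on the first jump gives $\sum_e\Delta_e=1$.

Since $e^{-s}\leq1-s+s^2$ for $|s|\leq1$, we get $\sum_e(e^{-a\Delta_e}-1)\leq-a+a^2$ for $|a|\leq1$. Hence $\exp\big(a\phi(A_t)+(a-a^2)t\big)$, stopped at $T$, is a supermartingale. Fatou's lemma yields $\E e^{(a-a^2)T}\leq e^{a\E T}$. Take $a=\theta+2\theta^2$, for which $a-a^2\geq\theta$.
\end{proof}

\section{Survival on graphs of exponential growth}\label{sec:survival}

In this section $G$ is quasi-transitive and $g>0$.

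\subsection{Roadmap of proof of Theorem~\ref{thm:survival}}

We add artificial arrows to the red ones, to obtain an auxiliary growth process that is faster than both types. Its geodesics from $o$ form a tree. We look for a long route in this tree that type 1 is able to follow. Three things are needed.

First, every move of the route must be made by a real red arrow. This has an exponential cost in the length of the route. The rate of the cost is small when the auxiliary process is only slightly faster than type 1.

Second, shortcuts to the route must be rare. We choose its endpoint with weight $e^{-\beta\cdot(\text{arrival time})}$. A shortcut could be spliced into the auxiliary process and would increase this weight, while the expected total weight is fixed. So long shortcuts are exponentially unlikely, whatever the geometry of $G$. A shortcut is harmful only if it contains a conversion, so harmful short ones are unlikely when $\rho$ is small.

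Third, the shortcuts that do occur must fail. We arrange this through independent variables called \emph{shields}, which sit on the route itself. This adds an arbitrarily small amount to the rate of the cost.

Two independent choices of route share $m$ steps with a probability that decays exponentially in $m$, at the growth rate of the auxiliary process. This pays for both costs in a second moment computation.

\subsection{The fast process}

We may assume that $\lambda_1\geq1$. Fix constants $\lambda_1<\lambda_2<\Lambda<\lambda_0$. Note that $\Lambda<e$, because $g\leq\log D$. Fix the step length $u$ so small that
\begin{equation}\label{eq:theta}
\vartheta:=\lambda_2/\Lambda+M\lambda_2u<1.
\end{equation}
Let $\lambda\leq\lambda_1$ and $\rho\leq1$. Constants $c,C>0$ may depend on $G$ and on the choices just made, but not on $\lambda$, $\rho$ or the parameter $\beta$ below.

Add independent \emph{ghost arrows} of rate $\Lambda-1$ to every edge. They have no effect on the model. Call an edge cell \emph{open} if it contains a red or a ghost arrow, and \emph{red} if it contains a red arrow. Put
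\[
p=\P(\text{open})=1-e^{-\Lambda u},\qquad \pi=\P(\text{red}\mid\text{open})=\frac{1-e^{-u}}{1-e^{-\Lambda u}}\geq\frac1\Lambda.
\]
A \emph{walk} is a sequence of sites that, in each step, either stays put or \emph{moves} along one edge whose cell is open. Let $A_m(x)$ be the set of positions, after $m$ steps, of the walks that start at $x$ at time $0$. Let $H(x,y)=\min\{m:y\in A_m(x)\}$. The number of steps spent waiting for a cell to open is geometric, so $H(x,y)$ has the law of $T^{(\Lambda u)}(x,y)$. We abbreviate $A_m=A_m(o)$ and $H(z)=H(o,z)$.

Fix an order on the sites. The \emph{parent} of $z\neq o$ is the first neighbour $y\in A_{H(z)-1}$ such that the cell of the edge $(y,z)$ in step $H(z)$ is open. This defines a tree rooted at $o$. The \emph{route} to $z$ is the walk $\gamma_z(k)$, $0\leq k\leq H(z)$, that follows the branch from $o$ to $z$ and enters each site $x$ of the branch in step $H(x)$. The edge cells that it uses are its \emph{move cells}, and $N(z)$ is their number.

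Let $a_m=\max_x\E|A_m(x)|$. By the Markov property, $a_{m+m'}\leq a_ma_{m'}$. Therefore $h=\lim\frac1m\log a_m$ exists, and $a_m\geq e^{hm}$. For $\beta\in(h,h+1]$, define
\[
F(\beta)=\sum_{m\geq0}a_me^{-\beta m},\qquad Z=\sum_ze^{-\beta H(z)}.
\]
Then $F(\beta)$ is finite, and it tends to infinity as $\beta\downarrow h$.

\begin{lemma}\label{lem:growth}
The following hold.
\begin{enumerate}
\item[(a)] $h\geq pg$, and so $eDp\log\Lambda<h$.
\item[(b)] $cF(\beta)\leq\E Z\leq F(\beta)$.
\item[(c)] $\E\sum_{w\in A_m}\Lambda^{N(w)}\leq\Lambda^{eDpm}(a_m+1)$ for all $m\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p'<p$. By following a shortest path, each site of $B(o,p'm)$ lies in $A_m$ with probability at least $\P(\mathrm{Bin}(m,p)\geq p'm)$, which tends to $1$. So $h\geq p'g$. The second claim follows from $\Lambda<\lambda_0$.

(b) We have $\E Z=(1-e^{-\beta})\sum_me^{-\beta m}\E|A_m|$, which gives the upper bound. If $B(o,k)$ meets every orbit, then $\E|A_{m+k}|\geq p^ka_m$, which gives the lower bound.

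(c) Counting walks of $m$ steps, with a factor $e$ for each move, gives
\[
\E\sum_{w\in A_m}e^{N(w)}\leq(1+eDp)^m\leq e^{eDpm}.
\]
Since $1<\Lambda<e$, we have $\Lambda^N\leq\Lambda^{eDpm}(1+e^{N-eDpm})$ for every $N$. Now sum over $w$.
\end{proof}

\subsection{Shields and bypasses}

We realise the blue arrows and the marks as subsets of slightly denser processes. Let $K=\lambda_2/\lambda_1>1$. Take \emph{potential blue arrows} of rate $K\lambda\leq\lambda_2$ and \emph{potential marks} of rate $K\rho$, independent of each other and of the red and ghost arrows. The \emph{threats} of a site cell $(x,k)$ are the potential blue arrows into $x$ and the potential marks at $x$ during step $k$.

\begin{lemma}\label{lem:shield}
There is $q\in(0,1)$, not depending on $\lambda$ or $\rho$, with the following property. Declare each site cell to be \emph{shielded} with probability $q$, independently of the other cells, the threats, and the red and ghost arrows. Then the blue arrows and the marks can be chosen among the threats, with their correct law and independently of the red and ghost arrows, so that no threat of a shielded cell is chosen.
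\end{lemma}

\begin{proof}
Consider one site cell. Its number $X^*$ of threats is Poisson with mean $Ks$, and we need to choose a Poisson number $X$ of them with mean $s$. Here $0<s\leq s_0:=(D\lambda_1+1)u$. The ratio $\P(X=i)/\P(X^*=i)$ decreases in $i$. So, for every $j\geq1$,
\[
\frac{\P(X\geq j)}{\P(X^*\geq j)}\leq\frac{1-e^{-s}}{1-e^{-Ks}}.
\]
The right side extends continuously to $[0,s_0]$ and is less than $1$ there. Write its maximum as $1-q$. Then $X^*\one\{\text{not shielded}\}$ stochastically dominates $X$. Couple the two accordingly, and choose $X$ threats uniformly at random. Given their number, the threats are independent and identically distributed, so the chosen ones form a Poisson process of the required intensity. Do this independently in all site cells.
\end{proof}

A \emph{mixed path} is a space-time path that runs forward in time and may wait at any site. It follows red arrows up to some time $s$, and potential blue arrows after $s$. We require that the site cell in which it lies at time $s$ contains a potential mark.

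\begin{definition}[Bypass]
Let $\gamma=\gamma_z$, and let $0\leq a<b\leq H(z)$ be integers. The interval $(a,b]$ is \emph{bypassed} if there is a mixed path that
\begin{itemize}
\item starts in $\{\gamma(a),\gamma(a+1)\}$ at time $au$,
\item ends in $\{\gamma(b-1),\gamma(b)\}$ at time $bu$, and
\item uses no red arrow from a move cell of $\gamma$.
\end{itemize}
Intervals with $b>H(z)$ are not bypassed. Let $\ell_z(b)$ be the greatest length of a bypassed interval $(a,b]$, or $0$ if there is none. Define the set of site cells
\[
S(z)=\bigcup_{b=1}^{H(z)}\{\gamma(b-1),\gamma(b)\}\times\{b-\ell_z(b)+1,\dots,b\}.
\]
\end{definition}

The set $S(z)$ does not depend on the shields. The next lemma is the only place where the dynamics enters, and it uses no monotonicity.

\begin{lemma}\label{lem:certificate}
Suppose that all move cells of $\gamma_z$ are red and all cells of $S(z)$ are shielded. Then $z$ is occupied by type 1 at some time. This holds both in the conversion model and in FPPHE.
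\end{lemma}

\begin{proof}
Write $\gamma=\gamma_z$, and let $1\leq b\leq H(z)$. We claim that neither $\gamma(b-1)$ nor $\gamma(b)$ has type 2 by time $bu$.

Suppose that one of them, $x$, acquires type 2 in a step $j\leq b$. Trace this event backwards through the blue arrows that caused it. We arrive at a site where type 2 was created, either by a conversion or by type 1 entering a seed. In both cases the site cell of that event contains a mark. From there, trace type 1 backwards through red arrows to $o$. This produces a mixed path from $o$ to $x$.

Let $a+1$ be the last step in which this path uses a red arrow from a move cell of $\gamma$. If there is no such step, let $a=0$. Then $a<j$. The part of the path after that arrow, extended by waiting at both ends, shows that $(a,b]$ is bypassed. Hence $\ell_z(b)\geq b-a$, and so $(x,j)\in S(z)$. But $x$ acquired type 2 through a blue arrow or a mark in the cell $(x,j)$, and this cell is shielded. This contradiction proves the claim.

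All move cells are red, so the claim shows by induction on $b$ that $\gamma(b)$ has type 1 at time $bu$.
\end{proof}

\subsection{Choosing a route}

Let
\[
R(z)=\pi^{-N(z)}\one\{\text{all move cells of }\gamma_z\text{ are red}\}.
\]
Given the set of open cells, $R(z)$ has mean $1$. Define a probability measure $\Q$ on pairs consisting of a configuration and a site $z$ by
\[
\E_{\Q}[f]=\frac{1}{\E Z}\,\E\sum_ze^{-\beta H(z)}R(z)f(z).
\]
Under $\Q$ we write $\gamma=\gamma_z$. If $f$ depends only on $z$ and on the set of open cells, the factor $R(z)$ can be omitted. Let $f_l(x,y)=\P(H(x,y)\leq l)$.

\begin{lemma}[Splicing]\label{lem:splice}
Let $(a_i,b_i]$, $1\leq i\leq r$, be disjoint intervals of length $\ell$ with non-negative integer endpoints. For every integer $l\geq0$,
\[
\E_{\Q}\Big[\one\{H(z)\geq\max_ib_i\}\prod_{i=1}^rf_l\big(\gamma(a_i),\gamma(b_i)\big)\Big]\leq e^{-\beta r(\ell-l)}.
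\]
\end{lemma}

\begin{proof}
The open cells form an independent, identically distributed sequence of layers, one for each step. For each $i$, remove the $\ell$ layers of $(a_i,b_i]$ and insert $l$ fresh independent layers in their place. The new sequence has the same law as the old one. Let $\widetilde H$ denote its arrival times.

For $z$ with $H(z)\geq\max_ib_i$, let $E_z$ be the event that, for every $i$, the $i$th inserted block contains a walk from $\gamma_z(a_i)$ to $\gamma_z(b_i)$. For other $z$, let $E_z$ be empty. Given the old layers, the probability of $E_z$ is the expression inside the expectation in the statement.

On $E_z$ we can join the inserted walks to the remaining parts of $\gamma_z$. This gives $\widetilde H(z)\leq H(z)-r(\ell-l)$. Therefore
\[
\E\sum_ze^{-\beta H(z)}\one_{E_z}\leq e^{-\beta r(\ell-l)}\,\E\sum_ze^{-\beta\widetilde H(z)}=e^{-\beta r(\ell-l)}\,\E Z.\qedhere
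\]
\end{proof}

\subsection{Controlling bypasses}

\begin{lemma}\label{lem:joint}
There are constants $c,C$ such that the following holds with
\[
\psi(\ell)=\min\big\{Ce^{-c\ell},\ C\rho\,\ell e^{Du\ell}\big\}.
\]
For any $r$ disjoint intervals $(a_i,b_i]$ of length $\ell$,
\[
\Q(\text{all of them are bypassed})\leq\psi(\ell)^r.
\]
\end{lemma}

\begin{proof}
Let $m_\ell(x,y)$ be the $\P$-probability that a mixed path leads from $x$ at time $0$ to $y$ at time $\ell u$.

\emph{Conditioning on the route.} Fix a possible value $\gamma$ of the route, with at least $\max_ib_i$ steps. Suppose that its move cells are open. Then $\gamma$ is the route to its endpoint if and only if, for each of its moves from $y$ to $x$ in step $k$,
\begin{itemize}
\item $x\notin A_{k-1}$, and
\item no site of $A_{k-1}$ that precedes $y$ in the order has an open cell to $x$ in step $k$.
\end{itemize}
These conditions define a decreasing event in the arrows outside the move cells. The weight $e^{-\beta H(z)}\pi^{-N(z)}$ depends only on $\gamma$. So, under $\Q$ and given $\gamma$, the points outside the move cells have their original law conditioned on this decreasing event.

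The bypass events are increasing in these points. Without the conditioning they are independent, since they involve disjoint steps. By the Harris--FKG inequality,
\begin{equation}\label{eq:product}
\Q(\text{all bypassed}\mid\gamma)\leq\prod_{i=1}^r\ \sum_{x\in\{\gamma(a_i),\gamma(a_i+1)\}}\ \sum_{y\in\{\gamma(b_i-1),\gamma(b_i)\}}m_\ell(x,y).
\end{equation}

\emph{The bound for short intervals.} At most $e^{Du\ell}$ sites, on average, can be reached from $x$ by red arrows within $\ell$ steps. A mixed path needs a potential mark at one of them during these steps. So $m_\ell(x,y)\leq K\rho u\ell e^{Du\ell}$. With \eqref{eq:product}, this gives the second bound in $\psi$.

\emph{The bound for long intervals.} Suppose that a mixed path changes colour in step $j\in\{1,\dots,\ell\}$. Then it uses red arrows of steps $1,\dots,j$ and potential blue arrows of steps $j,\dots,\ell$. Together these arrows form a Poisson process whose total mass on each edge is at most $\tau:=\lambda_2u(\ell+1)$. Apply Lemma~\ref{lem:round} with $w=\Lambda u$. By \eqref{eq:theta} we have $\tau/w+M\tau=\vartheta(\ell+1)$, so
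\[
m_\ell(x,y)\leq\ell\,\P\big(T(x,y)\leq\tau\big)\leq\ell\Big(f_{\lfloor\vartheta(\ell+1)\rfloor}(x,y)+e^{-Mu\ell}\Big).
\]
Let $l=\lfloor\vartheta(\ell+1)\rfloor+2$. For $x$ and $y$ as in \eqref{eq:product}, adding one step at each end shows that
\[
p^2f_{l-2}(x,y)\leq f_l\big(\gamma(a_i),\gamma(b_i)\big).
\]
Hence the $i$th factor of \eqref{eq:product} is at most $4\ell\big(p^{-2}f_l(\gamma(a_i),\gamma(b_i))+e^{-Mu\ell}\big)$. Expand the product and apply Lemma~\ref{lem:splice} to each term. This gives
\[
\Q(\text{all bypassed})\leq\Big(4\ell\big(p^{-2}e^{-\beta(\ell-l)}+e^{-Mu\ell}\big)\Big)^r.
\]
Finally, $\ell-l\geq(1-\vartheta)\ell-3$ and $h<\beta\leq h+1$. So the base of this power is at most $Ce^{-c\ell}$.
\end{proof}

By Lemma~\ref{lem:growth}(a), we can fix $\delta>0$ such that
\begin{equation}\label{eq:budget}
eDp\log\Lambda+2\delta\log(1/q)<h.
\end{equation}
Call a site $z$ \emph{good} if $\sum_{b=1}^m\ell_z(b)\leq\delta m$ for every $m\geq1$. This property does not depend on the shields.

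\begin{lemma}\label{lem:good}
There is $\rho_0>0$ such that $\Q(z\text{ is good})\geq3/4$ for all $\rho\leq\rho_0$, $\lambda\leq\lambda_1$ and $\beta\in(h,h+1]$.
\end{lemma}

\begin{proof}
Put $\varepsilon_\ell=\sqrt{\psi(\ell)}$ and $\Psi=\sum_{\ell\geq1}\ell\varepsilon_\ell$. By dominated convergence, $\Psi\to0$ as $\rho\to0$. Choose $\rho_0\leq1$ so that $\Psi\leq\min\{\delta,1/(8e)\}$ for $\rho\leq\rho_0$.

Fix $\ell$ and $j\in\{0,\dots,\ell-1\}$. Consider the disjoint intervals $(j+(i-1)\ell,\,j+i\ell]$, $i\geq1$. Suppose that, for some $k$, more than $\varepsilon_\ell k$ of the first $k$ are bypassed. Then, for some $r\geq1$, at least $r$ of the first $\lfloor r/\varepsilon_\ell\rfloor$ are bypassed. By Lemma~\ref{lem:joint}, this has $\Q$-probability at most
\[
\sum_{r\geq1}\binom{\lfloor r/\varepsilon_\ell\rfloor}{r}\varepsilon_\ell^{2r}\leq\sum_{r\geq1}(e\varepsilon_\ell)^r\leq2e\varepsilon_\ell.
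\]
So, with probability at least $1-2e\Psi\geq3/4$, it happens for no pair $(\ell,j)$. In that case, for all $\ell$ and $m$, at most $\varepsilon_\ell m$ bypassed intervals of length $\ell$ are contained in $(0,m]$. Thus $\sum_{b\leq m}\ell_z(b)\leq\Psi m\leq\delta m$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:survival} and~\ref{thm:fpphe}}

\begin{proof}[Proof of Theorems~\ref{thm:survival} and~\ref{thm:fpphe}]
Let $\rho\leq\rho_0$ and $\lambda\leq\lambda_1$, and fix a radius $n$. Define
\[
Y(z)=q^{-|S(z)|}\one\{\text{all cells of }S(z)\text{ are shielded}\}
\]
and
\[
W=\sum_{z\notin B(o,n)}e^{-\beta H(z)}R(z)Y(z)\one\{z\text{ is good}\}.
\]
By Lemma~\ref{lem:certificate}, type 1 leaves $B(o,n)$ on the event $\{W>0\}$.

\emph{First moment.} Averaging over the shields replaces $Y(z)$ by $1$. By Lemma~\ref{lem:good},
\[
\E W\geq\tfrac34\E Z-|B(o,n)|.
\]
By Lemma~\ref{lem:growth}(b), we can take $\beta$ so close to $h$ that $\E W\geq\frac12\E Z\geq\frac c2F(\beta)$.

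\emph{Second moment.} For sites $z,z'$, let $m=m(z,z')$ be the largest $k\leq\min\{H(z),H(z')\}$ with $\gamma_z(k)=\gamma_{z'}(k)$. Let $w=\gamma_z(m)$. Both routes follow the same tree, which has two consequences.
\begin{itemize}
\item The routes agree up to step $m$, and their common move cells are exactly the $N(w)$ move cells of $\gamma_w$.
\item After step $m$, one of the routes either has ended or visits only sites that do not lie on the other. Say this route is $\gamma_z$.
\end{itemize}
By the second point, every cell of $S(z)\cap S(z')$ comes from an index $b\leq m+1$ in the definition of $S(z)$. If $z$ and $z'$ are good, it follows that $|S(z)\cap S(z')|\leq2\delta(m+1)$.

Averaging $Y(z)Y(z')$ over the shields gives $q^{-|S(z)\cap S(z')|}$. After bounding this factor, we discard the condition of being good. Averaging $R(z)R(z')$ given the open cells then gives $\pi^{-N(w)}\leq\Lambda^{N(w)}$. So
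\begin{equation}\label{eq:second}
\E W^2\leq\sum_{m\geq0}q^{-2\delta(m+1)}\,\E\sum_{z,z':\,m(z,z')=m}\Lambda^{N(w)}e^{-\beta(H(z)+H(z'))}.
\end{equation}

The first $m$ steps determine whether $w\in A_m$ and, if so, the value of $N(w)$. Suppose that $H(z)=m+j$ and $H(z')=m+j'$. Then the later steps contain two walks from $w$ with disjoint move cells, one reaching $z$ in $j$ steps and one reaching $z'$ in $j'$ steps. By the BK inequality, such walks exist with probability at most $f_j(w,z)f_{j'}(w,z')$. Moreover $\sum_{j}\sum_ze^{-\beta j}f_j(w,z)\leq F(\beta)$. Hence the expectation on the right side of \eqref{eq:second} is at most
\[
e^{-2\beta m}F(\beta)^2\,\E\sum_{w\in A_m}\Lambda^{N(w)}.
\]
Lemma~\ref{lem:growth}(c) now gives
\[
\E W^2\leq F(\beta)^2\sum_{m\geq0}q^{-2\delta(m+1)}\Lambda^{eDpm}(a_m+1)e^{-2hm}.
\]
Since $a_m=e^{hm+o(m)}$, the series converges by \eqref{eq:budget}. Its value depends on neither $\beta$ nor $n$.

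\emph{Conclusion.} By the Cauchy--Schwarz inequality, $\P(W>0)\geq(\E W)^2/\E W^2$, and this is bounded below uniformly in $n$. Letting $n\to\infty$, type 1 occupies infinitely many sites with positive probability. This proves Theorem~\ref{thm:survival}. It also proves Theorem~\ref{thm:fpphe}, with $\mu_0=1-e^{-\rho_0u}$.
\end{proof}

\section{Behaviour on graphs of subexponential growth}\label{sec:extinction}

In this section $G$ is any graph of maximum degree at most $D$, and $\rho>0$ is fixed. We show that conversions delay type 1 by an amount linear in the distance, outside an event of exponentially small probability.

We use a second construction of the model. For each edge $e=(x,y)$, take independent exponential variables $t_e$, $b_e$ and $I_e$, of rates $1$, $\lambda$ and $\rho/\deg(x)$. A site $x$ converts at time $I_x:=\min_yI_{(x,y)}$ after receiving type 1, unless type 2 has taken it earlier. Type 1 tries to cross $e$ at time $t_e$ after it reaches $x$. Type 2 crosses $e$ at time $b_e$ after it reaches $x$. By the memoryless property, this is the same process as before.

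Call $e$ \emph{late} if $I_e<t_e$. For $s\geq0$, let $T_s(x)$ be the passage time from $o$ to $x$ for the weights $t_e+s\one\{e\text{ is late}\}$. Let $T^b(x)$ be the passage time from $o$ to $x$ for the weights $b_e$.

Type 1 never crosses a late edge, so it cannot reach $x$ before time $T_s(x)$. Type 2 holds $x$ by time $I_o+T^b(x)$. Hence, for every $s\geq0$,
\begin{equation}\label{eq:necessary}
x\text{ ever has type 1}\quad\Longrightarrow\quad T_s(x)\leq I_o+T^b(x).
\end{equation}

\subsection{The delay caused by conversions}

\begin{lemma}\label{lem:delay}
Let $v=(2De^4)^{-2}$. There is $\kappa=\kappa(\rho,D)\in(0,1]$ such that, for all $\beta>0$ and all $x\neq o$, writing $n=d(o,x)$,
\[
\E e^{-\beta T_{v/2}(x)}\leq e^{-\kappa\beta n}\,\E e^{-\beta T_0(x)}+e^{-4n}.
\]
\end{lemma}

\begin{proof}
Write $T_s=T_s(x)$ and $U(s)=\E e^{-\beta T_s}$. For fixed $s$, let $\Gamma_s$ be the almost surely unique optimal path. The function $s\mapsto T_s$ is concave and continuous. Where it is differentiable, its derivative is the number of late edges on $\Gamma_s$. So $U$ is absolutely continuous, and for almost every $s$,
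\begin{equation}\label{eq:derivative}
-U'(s)=\beta\sum_e\E\big[e^{-\beta T_s};\ e\in\Gamma_s,\ e\text{ is late}\big].
\end{equation}

Let $s\leq v/2$, and resample $(t_e,I_e)$ for one edge $e$. With probability at least some $q'=q'(\rho,D)>0$, the new values satisfy $I_e<t_e<v/2$. In that case $e$ is late and its new weight is less than $v$. Suppose also that, before resampling, $e\in\Gamma_s$ and $t_e\geq v$. Then the weight of $e$ has decreased, so $\Gamma_s$ is unchanged and $T_s$ has not increased. Resampling preserves the law of the configuration, and therefore
\begin{equation}\label{eq:resample}
\E\big[e^{-\beta T_s};\ e\in\Gamma_s,\ e\text{ is late}\big]\geq q'\,\E\big[e^{-\beta T_s};\ e\in\Gamma_s,\ t_e\geq v\big].
\end{equation}

The probability that some self-avoiding path of $n$ edges from $o$ has more than $n/2$ edges with $t_e<v$ is at most $D^n2^nv^{n/2}=e^{-4n}$. Outside this event, $\Gamma_s$ has at least $n/2$ edges with $t_e\geq v$. So \eqref{eq:derivative} and \eqref{eq:resample} give
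\[
-U'(s)\geq\tfrac12\beta q'n\,\big(U(s)-e^{-4n}\big).
\]
Integrating over $[0,v/2]$ proves the lemma with $\kappa=q'v/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extinction}}

\begin{proof}[Proof of Theorem~\ref{thm:extinction}]
With $\kappa$ as in Lemma~\ref{lem:delay}, set
\[
\lambda'=\frac{1}{1+\kappa/4},\qquad\beta=\frac{\kappa}{40},\qquad g_0=\frac{\kappa^2}{80}.
\]
Let $\lambda\geq\lambda'$. Fix $x\neq o$, and put $n=d(o,x)$ and $\nu=\E T(o,x)$, so that $\nu\leq n$. The variable $T_0(x)$ has the law of $T(o,x)$, and $T^b(x)$ has the law of $T(o,x)/\lambda$. By Lemma~\ref{lem:laplace},
\[
\E e^{-\beta T_0(x)}\leq e^{-\beta\nu+2\beta^2n},\qquad
\E e^{\beta T^b(x)}\leq e^{\beta\nu+\kappa\beta n/4+8\beta^2n}\leq e^n.
\]
The variables $T_{v/2}(x)$ and $T^b(x)$ are independent. By Markov's inequality and Lemma~\ref{lem:delay}, for every $k\in\mathbb{N}$,
\begin{align*}
\P\big(T_{v/2}(x)\leq k+T^b(x)\big)
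&\leq e^{\beta k}\Big(e^{-\frac34\kappa\beta n+10\beta^2n}+e^{-3n}\Big)\\
&\leq2e^{\beta k}e^{-g_0n}.
\end{align*}
If $g<g_0$, this is summable over $x$. By the Borel--Cantelli lemma, almost surely, for every $k$ only finitely many sites satisfy $T_{v/2}(x)\leq k+T^b(x)$. Since $I_o$ is finite, \eqref{eq:necessary} shows that only finitely many sites ever have type 1. Each of them loses type 1 in finite time, so type 1 dies out.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:survival}, the first property implies the other two. By Theorem~\ref{thm:extinction}, both of them fail when $g=0$. Exponential growth is invariant under quasi-isometries of graphs of bounded degree.
\end{proof}

\appendix
\section{Appendix: Standard correlation inequalities}

\begin{lemma}[Harris--FKG inequality; {\cite[Theorem 20.4]{LP}}]
For a Poisson process with $\sigma$-finite intensity, let $E$ be an event preserved by adding points, and let $E'$ be an event preserved by removing points. Then $\P(E\cap E')\leq\P(E)\P(E')$.
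\end{lemma}

\begin{lemma}[BK inequality; \cite{BK85}]
Let $E$ and $E'$ be increasing events that depend on finitely many independent Bernoulli variables. The probability that $E$ and $E'$ are witnessed by disjoint sets of variables equal to $1$ is at most $\P(E)\P(E')$.
\end{lemma}

\end{document}
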